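\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\title{Uniform approximations and ghost orbit bifurcations for period-$m$-tuplings of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform approximations for the period-$m$-tupling of a periodic orbit are known in codimensions one and two, to leading order in $\hbar$. We construct them for all $m\ge4$, in any finite codimension and to all orders, with uniform error bounds, provided that the lowest resonant term does not vanish. The result is a single one-dimensional integral whose leading amplitude is given explicitly by the stabilities of the real and ghost orbits. We then show that the occurrence of ghost orbit bifurcations depends on the parity of $m$. For even $m$ they have codimension one and accompany every degenerate $m$-tupling of this kind, whereas for odd $m$ they are generically absent. Finally, we identify a signature of ghost bifurcations that survives the semiclassical limit: a branch point of exponent $-1/6$ in the Borel transform of the $\hbar$-expansion of the central real orbit.
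\end{abstract}

\section{Introduction}

Gutzwiller's trace formula \cite{Gut71} relates the fluctuations of a quantum spectrum to classical periodic orbits. In two degrees of freedom, an orbit with primitive period $T$, action $S$, monodromy matrix $M$ and Maslov index $\mu$ enters with the weight
\begin{equation}\label{Gutz}
 \frac{T\,\rme^{\rmi S/\hbar-\rmi\pi\mu/2}}{\sqrt{|2-\Tr M|}}\;.
\end{equation}
At a bifurcation $\Tr M=2$, and the colliding orbits have to be described by a common integral.

Ozorio de Almeida and Hannay \cite{Alm87} found these integrals for the generic bifurcations. Sieber and Schomerus \cite{Sie96,Sie98} turned them into uniform approximations, which return to (\ref{Gutz}) away from the bifurcation. Their input includes complex periodic orbits, the ghosts of Ku\'s, Haake and Delande \cite{Kus93}. Scenarios of codimension two were treated by Main and Wunner \cite{Mai97}, and for every $m$ by Schomerus \cite{Sch98}. In higher codimension, scaling exponents are known for a series of simplified normal forms \cite{Ber00,Kea05}, and classical normal forms exist for two- and three-parameter families \cite{Gel13}. For $m\ge4$ we know of no explicit uniform approximation for the general $m$-tupling beyond codimension two, and of no error bound for the existing ones.

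Bartsch, Main and Wunner \cite{Bar99a,Bar99b} discovered that two ghosts collide near a period-quadrupling in the diamagnetic Kepler problem. They included this ghost bifurcation in a uniform approximation, choosing the phase and the amplitude by ansatz. They expected ghost bifurcations near all higher $m$-tuplings and asked for the corresponding theory. They also observed that the effect on the spectrum disappears as $\hbar\to0$.

The present paper supplies that theory. For an analytic system whose lowest resonant term is nonzero, we prove the following.
\begin{enumerate}
\item Every $m$-tupling with $m\ge4$ that involves finitely many orbits is described exactly by the phase $h(I)+2I^{m/2}\cos m\varphi$. Here $h$ is a polynomial whose degree is at most the number of satellite orbits (Theorem~\ref{thNF}).
\item Among these satellites, the ghost bifurcations expected in \cite{Bar99a} occur near every degenerate $m$-tupling if $m$ is even. If $m$ is odd, they do not occur in generic one-parameter families (Theorem~\ref{thPar}).
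\item The trace has a uniform expansion to all orders in $\hbar$, with an explicit leading term and an error bound (Theorem~\ref{thUni}).
\item Near a point of codimension two, a ghost bifurcation leaves a characteristic singularity in the $\hbar$-expansion of the central orbit (Theorem~\ref{thBor}).
\end{enumerate}

Several of our tools are established ones. The cyclic symmetry of the discrete action was used for bifurcation problems by Bridges and Furter \cite{Bri93}, and symmetric singularities of low codimension were classified by Wassermann \cite{Was88}. The reduction of amplitudes by partial integration follows \cite{Che57,Dui74} and was applied to codimension two in \cite{Sch98}. Leb\oe uf and Mouchet \cite{Leb99} argued that ghosts are hidden in the $\hbar$-corrections of real orbits, and Berry and Howls \cite{Ber93} showed how coalescing distant saddles affect the late terms of an asymptotic series.

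Section~\ref{sScen} specifies the bifurcations, and section~\ref{sGen} reduces their contribution to a plane integral. Section~\ref{sNF} derives the normal form and locates the ghost bifurcations. Section~\ref{sPar} relates the parameters to orbit data, and section~\ref{sEval} evaluates the integral.

\section{The bifurcation scenarios}\label{sScen}

Let $F_\lambda$ be a real analytic family of area-preserving maps with a fixed point at the origin, such as the Poincar\'e map of a periodic orbit. The vector $\lambda$ collects the energy and any other parameters, measured from the bifurcation. At $\lambda=0$ the multipliers are $\rme^{\pm\rmi\alpha}$, where $\alpha=2\pi l/m$, $l$ and $m$ are coprime, and $m\ge4$. All statements below refer to sufficiently small neighbourhoods of the fixed point and of $\lambda=0$, which do not depend on $\hbar$.

The linearized map has no real eigenvector, so $F_\lambda$ has a generating function $s(q,q';\lambda)$ with mixed derivative $s_{12}\ne0$. The real and complex fixed points of $F_\lambda^m$ are the stationary points of
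\[
 W=\sum_{j=0}^{m-1}s(q_j,q_{j+1};\lambda)\;,\qquad q_m=q_0\;.
\]
The stationary values are the actions. The $m$-step monodromy matrix obeys \cite{Mac83}
\begin{equation}\label{Hill}
 \det W''=(\Tr M-2)\prod_j\bigl(-s_{12}(q_j,q_{j+1})\bigr)\;.
\end{equation}

The function $W$ is invariant under cyclic shifts of the $q_j$. At $q=0$, $\lambda=0$ its Hessian is a circulant matrix with the eigenvalues
\begin{equation}\label{eig}
 2s_{12}\bigl(\cos(2\pi j/m)-\cos\alpha\bigr)\;,\qquad j=0,\dots,m-1\;.
\end{equation}
The kernel is a plane, on which the shift acts as a rotation of order $m$. Let $x=(x_1,x_2)$ and $y$ be orthonormal coordinates in this plane and in its orthogonal complement. The equation $\partial_yW=0$ has a unique small analytic solution $y(x;\lambda)$. By uniqueness, the reduced action
\[
 f(x;\lambda)=W(x,y(x;\lambda);\lambda)
\]
is exactly invariant under rotations by $2\pi/m$. The words invariant and equivariant will always refer to these rotations.

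We put $z,w=(x_1\pm\rmi x_2)/\sqrt2=\sqrt I\,\rme^{\pm\rmi\varphi}$. Invariant functions are power series in
\[
 I=zw\;,\qquad u=z^m\;,\qquad v=w^m\;,\qquad\text{where } uv=I^m\;.
\]
At $\lambda=0$ the term linear in $I$ is absent from $f$, and the lowest angle-dependent term is $bu+\bar bv$. We make two assumptions:
\begin{itemize}
\item[(A)] $b\neq0$.
\item[(B)] The origin is an isolated fixed point of the complexified map $F_0^m$.
\end{itemize}
No condition is imposed on the twist of the map or on the way in which $\lambda$ unfolds the degeneracy.

\section{The general form of the trace}\label{sGen}

A quantization of $F_\lambda$ has the kernel $(2\pi\rmi\hbar)^{-1/2}A(q,q')\rme^{\rmi s(q,q')/\hbar}$. We assume that $A\sim\sum_r\hbar^rA_r$, together with all derivatives. The $A_r$ are holomorphic in $(q,q',\lambda)$ on a common neighbourhood, and $A_0=|s_{12}|^{1/2}$ up to a Maslov phase. The bifurcating orbits contribute
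\begin{equation}\label{Zdef}
 Z=(2\pi\rmi\hbar)^{-m/2}\int d^mq\;\chi(q)\prod_jA(q_j,q_{j+1})\;\rme^{\rmi W/\hbar}
\end{equation}
to the trace of the $m$th power. Here and below, $\chi$ denotes a smooth cutoff with small support that equals one near the origin. By (B), a change of cutoff alters $Z$ by $O(\hbar^\infty)$ for small $\lambda$.

Our theorems concern the integral (\ref{Zdef}). For an autonomous system, the transfer operator formalism \cite{Bog92,Sjo02} associates with it the term
\begin{equation}\label{dE}
 d(E)=\frac1{\pi m}\Im\frac{\partial Z}{\partial E}
\end{equation}
in the density of states.

The phase is nondegenerate in $y$, so the stationary phase method with parameters gives
\begin{equation}\label{Z2}
 Z=\frac{\rme^{-\rmi\pi\nu/2}}{2\pi\hbar}\int d^2x\;\chi\,g\,\rme^{\rmi f/\hbar}+O(\hbar^\infty)\;,
 \qquad g\sim\sum_r\hbar^rg_r\;.
\end{equation}
The index $\nu$ is constant, and the $g_r$ are invariant and holomorphic on a common neighbourhood. For real $x$,
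\[
 g_0=\prod_j|s_{12}(q_j,q_{j+1})|^{1/2}\;|\det W_{yy}|^{-1/2}>0\;.
\]

By (\ref{eig}), the ratio $\det W_{yy}/\prod_j(-s_{12})$ has the sign of $\prod_{j\ne\pm l}(\cos\alpha-\cos(2\pi j/m))$. The factors $j$ and $-j$ are equal, the factor $j=0$ is negative, and a factor $j=m/2$ is positive. Hence the ratio is negative. Writing $\Hess$ for the Hessian determinant in $x$, we have $\det W''=\det W_{yy}\Hess f$, so (\ref{Hill}) yields
\begin{equation}\label{g0}
 (2-\Tr M)\,g_0^2=\Hess f
\end{equation}
at every real or complex stationary point. Equations (\ref{Z2}) and (\ref{g0}) keep their form under equivariant changes of coordinates if the Jacobian is absorbed into $g$.

\section{Normal-form description of the bifurcations}\label{sNF}

\subsection{Stationary points and amplitudes}

We first study functions of the form
\begin{equation}\label{NF}
 \Phi=h(I)+u+v=h(I)+2I^{m/2}\cos m\varphi\;,
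\end{equation}
where $h$ is real analytic in $I$ and $\lambda$, and $h'(0)=0$ at $\lambda=0$. Define
\[
 Q(I)=h'(I)^2-m^2I^{m-2}\;,\qquad D(I)=I\,Q(I)\;.
\]
Differentiation gives three identities:
\begin{equation}\label{ids}
 z\Phi_z=Ih'+mu\;,\qquad w\Phi_w=Ih'+mv\;,\qquad h'\,w\Phi_w-m\,w^{m-1}\Phi_z=D\;.
\end{equation}
A stationary point therefore has
\begin{equation}\label{uv}
 u=v=-Ih'(I)/m\;,\qquad D(I)=0\;.
\end{equation}
The solution $I=0$ is the central orbit. Each zero $I\ne0$ of $Q$ gives $m$ stationary points, which are related by rotations and form one satellite orbit. This orbit is real if and only if $I>0$. In particular, \emph{different orbits have different values of $I$}.

At a satellite, $\Phi_{zw}=h'+Ih''$ and $z^2\Phi_{zz}=w^2\Phi_{ww}=I(Ih''-(m-1)h')$. Thus
\[
 \Hess\Phi=\Phi_{zw}^2-\Phi_{zz}\Phi_{ww}=mh'\bigl(2Ih''-(m-2)h'\bigr)=mIQ'\;.
\]
At the origin $\Hess\Phi=Q(0)$. We label the orbits by $j$, with $I_0=0$, and set $m_0=1$ and $m_j=m$ for $j>0$. Both cases then read
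\begin{equation}\label{Hess}
 \Hess\Phi=m_jD'(I_j)\;.
\end{equation}

Suppose that at $\lambda=0$ the function $Q$ has a zero of finite order $n$ at $I=0$. Then $n$ satellites take part in the bifurcation, counted with multiplicity. We work in the domain
\[
 \Omega=\{|I|<\varrho_1,\ |u|<\varrho,\ |v|<\varrho\}\;.
\]
Given a small $\varrho$, we choose $\varrho_1$ so small that, for small $\lambda$, the disc $|I|\le\varrho_1$ contains exactly $n+1$ zeros of $D$ and
\begin{equation}\label{dom}
 |h-h(0)|+|Ih'|+|I|^{m/2}<\varrho/2
\end{equation}
holds on it.

Every invariant holomorphic function $G$ on $\Omega$ can be written as
\begin{equation}\label{div}
 G=p(I)+\xi\Phi\;,\qquad\deg p\le n\;,
\end{equation}
with a polynomial $p$ and an equivariant holomorphic vector field $\xi$ on $\Omega$. To see this, sort the power series as $G=G_1(I,u)+G_2(I,v)$. Both parts converge on the polydisc with radii $\varrho_1,\varrho$, so by (\ref{dom}) we may substitute $-Ih'/m$ for $u$ and $v$. By (\ref{ids}), this changes $G$ by invariant multiples of $z\Phi_z$ and $w\Phi_w$. The resulting function of $I$ is divided by $D$ with remainder $p$, and the third identity in (\ref{ids}) completes the argument.

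These steps are analytic in the parameters and do not shrink $\Omega$. For real $G$ we may take $p$ and $\xi$ real. Moreover, $p$ is unique. Indeed, the substitution respects $uv=I^m$ modulo $D$. It maps every $\xi\Phi$ to a multiple of $D$, because the equivariant fields are generated by $z\partial_z$, $w\partial_w$, $w^{m-1}\partial_z$ and $z^{m-1}\partial_w$.

\subsection{Reduction to the normal form}

We use the equivariant determinacy and versality theorems \cite{Poe76,Dam84} in the following form. Let $f_0$ be an invariant real analytic germ with an isolated complex stationary point.
\begin{itemize}
\item[(i)] Any invariant germ that agrees with $f_0$ to sufficiently high order is obtained from it by an equivariant real analytic change of coordinates.
\item[(ii)] Suppose that every invariant germ is a linear combination of $e_0,\dots,e_n$ plus a term $\xi f_0$ with $\xi$ equivariant. Then any invariant analytic family through $f_0$ becomes $f_0+\sum_ic_i(\lambda)e_i$ after such a change of coordinates. The change and the $c_i$ are analytic in $\lambda$; at $\lambda=0$ the change is the identity and $c_i=0$.
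\end{itemize}

Set $\lambda=0$. By (A), a rescaling and a rotation of $z$ make $b=1$. We now remove all monomials of degree $\ell>m$ in $z,w$ other than powers of $I$, one degree after the other.

Let $\theta$ be a real homogeneous invariant of degree $\ell-m$. The map $(z,w)\mapsto(z\rme^{\rmi\theta},w\rme^{-\rmi\theta})$ preserves $I$. It changes $f$ by $\rmi m\theta(u-v)$ and by terms of degree above $\ell$. With $\theta=\eta I^ju^{r-1}+{\rm c.c.}$ we can thus exchange $I^ju^r$, $r\ge2$, for $I^{j+m}u^{r-2}$, and we do so in descending order of $r$. The choice $\theta=\eta I^j$ removes $\rmi I^j(u-v)$. The remaining term $I^j(u+v)$ is removed by $(z,w)\mapsto(1+\eta I^j)(z,w)$, which maps functions of $I$ to functions of $I$.

By (B) and (i), finitely many steps suffice to show that $f$ is equivalent to (\ref{NF}) with a polynomial $h$. The function $Q$ does not vanish identically, since otherwise (\ref{uv}) would give a curve of stationary points. Let $n$ be its order.

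Next we multiply the terms of $h$ of degree above $n$ by $1-t$, where $0\le t\le1$, and call the result $h_t$. Because $h'(0)=0$, this changes $Q$ only by $O(I^{n+1})$. For every $t$, therefore, $D_t$ is $I^{n+1}$ times a function that is nonzero at the origin, and it divides $\partial_th_t$. By (\ref{ids}), $\partial_t\Phi_t=\xi_t\Phi_t$ with a real equivariant field $\xi_t$. This field vanishes at the origin, so the flow of $-\xi_t$ exists nearby up to $t=1$. It shows that $\Phi_0$ and $\Phi_1$ are equivalent.

Finally, (\ref{div}) allows us to apply (ii) with $e_i=I^i$. We have proved:

\begin{theorem}\label{thNF}
Under assumptions {\rm(A)} and {\rm(B)}, an equivariant real analytic change of coordinates, analytic in $\lambda$, transforms $f$ exactly into
\[
 \Phi=h(I)+2I^{m/2}\cos m\varphi\;,\qquad h(I)=\sum_{i=0}^na_i(\lambda)I^i\;,\qquad a_1(0)=0\;,
\]
where $n$ is the number of real and ghost satellites.
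\end{theorem}

Let $k\ge2$ be the order of $h-a_0$ at $\lambda=0$, with $k=\infty$ allowed. If $2k\ne m$, then $n=\min(2k-2,m-2)$. If $2k=m$, then $n=m-2$ unless $|a_k(0)|=2$, in which case $n$ is larger and can be arbitrarily large. The generic bifurcations have $n=2$. Those of codimension two have $n=3$ for $m=4,5$ and $n=4$ for $m\ge6$, in agreement with \cite{Sch98}. The scenario of \cite{Bar99a} is of the type $m=4$, $n=3$.

All nearby values of $a_1,\dots,a_n$ are attained by nearby maps. Indeed, $(q_0,q_1)$ are coordinates on the surface $y=y(x;0)$. Express the normal-form variable $I$ through them, and add $m^{-1}\sum_{i=1}^n\delta_iI^i$ to $s$. By invariance, this changes $f$ by $\sum_i\delta_iI^i$ to first order. The uniqueness of $p$ in (\ref{div}) then shows that $(\partial a_i/\partial\delta_j)$ is the unit matrix. Codimensions can therefore be counted in the space of the coefficients $a_i$.

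\subsection{Ghost bifurcations for even and odd $m$}

By a ghost bifurcation we mean a parameter value at which a non-real satellite has $\Tr M=2$. By (\ref{g0}) and (\ref{Hess}), this happens exactly when $Q$ has a multiple zero outside $[0,\infty)$.

For even $m$ we have the factorization
\begin{equation}\label{Hpm}
 Q=H_+'H_-'\;,\qquad H_\sigma=h-a_0+2\sigma I^{m/2}\;,\qquad\sigma=\pm1\;.
\end{equation}
At a zero of $H_\sigma'$, the value of $H_\sigma$ is the action of the satellite minus that of the central orbit. The two factors can vanish together only at $I=0$. At $\lambda=0$ they have orders $n_\pm\ge1$ with $n_++n_-=n$. If $n=2$, each has only one small zero, and no ghost bifurcation is possible.

If $n\ge3$, then $n_\sigma\ge2$ for some $\sigma$. Take a real monic polynomial $P$ close to $I^{n_\sigma}$ that has a negative double zero and otherwise simple zeros. Divide $H_\sigma'$, taken at $\lambda=0$, by $P$, and subtract the small remainder from $h'$. The small zeros of the new $H_\sigma'$ are those of $P$, so we are at a ghost bifurcation. Since $H_\sigma'''\ne0$ there, the equations $H_\sigma'=H_\sigma''=0$ determine $I<0$ and $a_1$ as analytic functions of the other coefficients. They thus define a hypersurface.

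For odd $m$, $Q$ is positive on the negative axis, so a ghost has non-real $I$. At a ghost bifurcation both $I$ and $\bar I$ are multiple zeros, which requires $n\ge4$. With $\gamma=m/2-1$, the conditions are
\begin{equation}\label{odd}
 h'(I)=\pm mI^\gamma\;,\qquad h''(I)=\pm m\gamma I^{\gamma-1}\;.
\end{equation}
For fixed $I$ these are four real affine conditions on $a_1,\dots,a_n$. They are independent, by Hermite interpolation at $I$ and $\bar I$. As $I$ ranges over two real dimensions, the solutions form a semialgebraic set of codimension at least two.

If $n=4$, there is no solution at all near the bifurcation. In this case $m\ge7$, $\gamma\ge5/2$ and $a_3(0)\ne0$. Write $I=X+\rmi Y=|I|\rme^{\rmi\vartheta}$ with $0<\vartheta<\pi$. Since $h'$ is a real cubic,
\begin{equation}\label{cubic}
 \Im h''(I)=h'''(X)\,Y\;,\qquad \Im h'(I)-Y\Re h''(I)=8a_4Y^3\;.
\end{equation}
The first equation and (\ref{odd}) give
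\[
 \sin\vartheta\le{\rm const}\cdot|I|^{\gamma-2}\,|\sin(\gamma-1)\vartheta|\;.
\]
For small $|I|$ this is impossible if $\vartheta\le\pi/2$. Solutions with $I\to0$ would therefore have $\vartheta\to\pi$ and $Y=O(|I|^{\gamma-1})$. The left side of the second equation in (\ref{cubic}) equals
\[
 \pm m|I|^\gamma\bigl(\sin\gamma\vartheta-\gamma\sin\vartheta\cos(\gamma-1)\vartheta\bigr)\;.
\]
Its modulus is asymptotic to $m|I|^\gamma$, because $\gamma$ is half an odd integer. The right side is $O(|I|^{3\gamma-3})$, and $3\gamma-3>\gamma$. This contradiction completes the proof of the following result.

\begin{theorem}\label{thPar}
Assume {\rm(A)} and {\rm(B)}, and let $a_1,\dots,a_n$ vary near their values at $\lambda=0$.
\begin{itemize}
\item[\rm(a)] For even $m$, ghost bifurcations occur arbitrarily close to these values if and only if $n\ge3$. They then occur on hypersurfaces, and hence stably in one-parameter families.
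\item[\rm(b)] For odd $m$, ghost bifurcations are confined to a set of codimension at least two. If $n\le4$, which includes the $m$-tuplings of codimension one and two, there are none.
\end{itemize}
\end{theorem}

For $m\ge7$ and $n=4$, dropping the small resonant term would suggest a collision of ghosts at $3a_1a_3\approx a_2^2$, $a_2a_3>0$, for either parity of $m$. For odd $m$ this collision is always avoided.

\section{Determination of the parameters from orbit data}\label{sPar}

Let $S_j$, $T_j=\partial S_j/\partial E$ and $M_j$ be the actions, periods and monodromy matrices of the orbits $j=0,\dots,n$, all taken over $m$ steps. Suppose that the $I_j$ are distinct, and let
\[
 L_j(I)=\prod_{i\ne j}\frac{I-I_i}{I_j-I_i}\;.
\]
By (\ref{uv}), the $n+1$ coefficients of $h$ satisfy
\begin{equation}\label{act}
 S_j=h(I_j)-\frac2mI_jh'(I_j)\;,\qquad D(I_j)=0\;,\qquad j=0,\dots,n\;.
\end{equation}
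As $S_j$ is a stationary value of $\Phi$, we have $\partial S_j/\partial a_i=I_j^{\,i}$. The Jacobian of this system is thus a nonsingular Vandermonde matrix, and the actions determine $h$ locally uniquely. The system is algebraic, so it has finitely many such solutions. As with the cubic equation in \cite{Bar99a}, one branch has to be selected. The chain rule gives $T_j=(\partial_Eh)(I_j)$, so this branch is continued in energy by
\begin{equation}\label{per}
 \partial_Eh(I)=\sum_{j=0}^nT_j\,L_j(I)\;.
\end{equation}

Now let $g_0=p_0+\xi_0\Phi$ be the decomposition (\ref{div}) of the leading amplitude in normal-form coordinates. At the stationary points $p_0=g_0$, so (\ref{g0}) and (\ref{Hess}) give
\begin{equation}\label{p0}
 p_0(I)=\sum_{j=0}^n\left(\frac{m_jD'(I_j)}{2-\Tr M_j}\right)^{1/2}L_j(I)\;.
\end{equation}
Each square root is the principal one, because $g_0$ is close to a positive constant. No Maslov indices are needed for the ghosts. The separate terms of (\ref{per}) and (\ref{p0}) can be singular where orbits collide. The sums are analytic in $\lambda$ at all real and ghost bifurcations, since $h$ and $p_0$ are.

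Equation (\ref{div}) also explains why an angle-independent amplitude, which was assumed in \cite{Bar99a}, is sufficient.

\section{Evaluation of the uniform approximation}\label{sEval}

\subsection{The expansion and its error}

For an amplitude $p(I)$, the angular integration in (\ref{Z2}) produces a Bessel function, as it does in the generic case \cite{Sie96}. We therefore define
\begin{equation}\label{K}
 K[p]=\frac1\hbar\int_0^\infty dI\;\chi(I)\,p(I)\,J_0\!\left(\frac{2I^{m/2}}\hbar\right)\rme^{\rmi h(I)/\hbar}\;.
\end{equation}
There are no stationary points where $\chi$ varies, so partial integration gives
\[
 \int d^2x\,\chi\,(\xi\Phi)\,\rme^{\rmi\Phi/\hbar}
 =\rmi\hbar\int d^2x\,\chi\,({\rm div}\,\xi)\,\rme^{\rmi\Phi/\hbar}+O(\hbar^\infty)\;.
\]
The function ${\rm div}\,\xi$ is again invariant and holomorphic on $\Omega$. We can thus apply (\ref{div}) recursively,
\begin{equation}\label{rec}
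 g_r+\rmi\,{\rm div}\,\xi_{r-1}=p_r+\xi_r\Phi\;,\qquad r\ge1\;,
\end{equation}
and obtain, uniformly in $\lambda$,
\begin{equation}\label{crude}
 Z=\rme^{-\rmi\pi\nu/2}\sum_{r=0}^{N}\hbar^rK[p_r]+O(\hbar^N)\;.
\end{equation}
Up to $O(\hbar^\infty)$, the remainder is an integral of the type (\ref{Z2}) with an amplitude of order $\hbar^{N+1}$. A derivative with respect to $\lambda$ costs at most a factor $\hbar^{-1}$.

It remains to bound $K[p]$. The inequality $|J_0(X)|\le\min(1,X^{-1/2})$ gives $K[p]=O(\hbar^{2/m-1})$ for $m>4$ and $K[p]=O(\hbar^{-1/2}|\log\hbar|)$ for $m=4$. If $2k<m$, we can do better. For small $\varrho_1$, $|\partial_I^k\Phi|$ is bounded away from zero on $0<I<\varrho_1$, uniformly in $\varphi$ and $\lambda$. Van der Corput's lemma \cite{Ste93} then bounds the integral over $I$ at fixed $\varphi$ by $O(\hbar^{1/k})$. Applying these bounds to the last term of the sum in (\ref{crude}), we arrive at our main formula.

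\begin{theorem}\label{thUni}
Assume {\rm(A)} and {\rm(B)}, and put
\[
 \beta=1-\max\left(\frac1k,\frac2m\right)\;,\qquad
 B(\hbar)=\begin{cases}\hbar^{-\beta}\;,&m>4\;,\\ \hbar^{-1/2}|\log\hbar|\;,&m=4\;.\end{cases}
\]
There are polynomials $p_r$ of degree at most $n$, analytic in $\lambda$ and given by {\rm(\ref{p0})} and {\rm(\ref{rec})}, such that for every $N\ge0$
\[
 Z=\rme^{-\rmi\pi\nu/2}\sum_{r<N}\hbar^rK[p_r]+O\bigl(\hbar^NB(\hbar)\bigr)\;.
\]
The density {\rm(\ref{dE})} is
\[
 d(E)=\frac1{\pi m\hbar}\Bigl\{\Re\bigl(\rme^{-\rmi\pi\nu/2}K[p_0\,\partial_Eh]\bigr)+O\bigl(\hbar B(\hbar)\bigr)\Bigr\}\;.
\]
Both estimates are uniform in a fixed neighbourhood of $\lambda=0$, including all real and ghost bifurcations in it.
\end{theorem}

Since $\hbar B(\hbar)\to0$, the error of the leading term is everywhere small compared with the contribution of one isolated orbit. Where the real orbits are isolated, stationary phase and (\ref{g0}) reproduce (\ref{Gutz}). In particular, the endpoint $I=0$ contributes $\rmi p_0(0)a_1^{-1}\rme^{\rmi S_0/\hbar}$ to $K[p_0]$, which fixes $\nu=\mu_0+\sign a_1$ modulo four.

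The scale $B(\hbar)$ is attained by $Z$ at $\lambda=0$ whenever $m>4$ or $n\ge3$. There are three cases.

If $2k<m$, put $I=\hbar^{1/k}t$ at fixed $\varphi$. By partial integration, the range $t>t_0$ contributes $O(t_0^{1-k})$ to the rescaled integral, uniformly in $\hbar$. Hence
\[
 \hbar^\beta\rme^{-\rmi S_0/\hbar}K[p_0]\to p_0(0)\,\Gamma(1+1/k)\,(-\rmi a_k)^{-1/k}\ne0\;.
\]
This confirms the exponent obtained by scaling in \cite{Ber00}.

If $2k\ge m>4$, put $I=\hbar^{2/m}t$. Let $c=a_{m/2}(0)$ for even $m$ and $c=0$ for odd $m$. By dominated convergence, the same quantity tends to $p_0(0)$ times
\[
 \int_0^\infty dt\,J_0(2t^{m/2})\,\rme^{\rmi ct^{m/2}}
 =\Gamma\!\left(1+\frac2m\right)\int_0^{2\pi}\frac{d\psi}{2\pi}\,\bigl[-\rmi(c+2\cos\psi)\bigr]^{-2/m}\;.
\]
This identity follows by exchanging integrations for $\Im c>0$ and passing to real $c$, which is allowed since $4/m<1$. The last integrand has argument $\pm\pi/m$, so the integral is nonzero.

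If $m=4$ and $n\ge3$, the range $I<\hbar^{1/2}$ contributes $O(\hbar^{-1/2})$ to $K[p_0]$. Elsewhere we insert
\[
 J_0(X)=(2\pi X)^{-1/2}\sum_\sigma\rme^{\rmi\sigma(X-\pi/4)}+O(X^{-3/2})\;.
\]
Up to $O(\hbar^{-1/2})$ and constant phases, this leaves the two integrals $(4\pi\hbar)^{-1/2}\int\chi p_0\,\rme^{\rmi H_\sigma/\hbar}\,dI/I$. One of the $H_\sigma$ has order two and contributes $O(\hbar^{-1/2})$. The other has order $n$, so that its oscillation cuts the integral off at $I=\hbar^{1/n}$, with the same error. Therefore
\[
 |Z|=\frac{n-2}{4n\sqrt\pi}\;p_0(0)\,\hbar^{-1/2}|\log\hbar|+O(\hbar^{-1/2})\;.
\]
Thus, when the two bifurcations in the scenario of \cite{Bar99a} merge, the trace exceeds the generic size $\hbar^{-1/2}$ by a logarithmic factor.

\subsection{The signature of a ghost bifurcation}

As long as all real orbits are isolated, ordinary stationary phase expands $Z$ in terms of them, with coefficients that are smooth in $\lambda$. A ghost bifurcation therefore causes no singularity at any fixed order in $\hbar$. We now show that it can be detected in the expansion as a whole.

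Let $m$ be even, and let $\lambda=0$ be a point of codimension two, so that $n=3$ for $m=4$ and $n=4$ for $m\ge6$. We take $A$ to be independent of $\hbar$, as it is for kicked systems. In Morse coordinates for $y$, the coefficient $g_r$ is obtained by applying $(\frac\rmi2\sum_j\pm\partial_{y_j}^2)^r/r!$ to a fixed holomorphic function. Cauchy's estimates then give
\begin{equation}\label{gev}
 \|g_r\|:=\sup_\Omega|g_r|\le{\rm const}\cdot R^r\,r!\;,
\end{equation}
with $R$ independent of $\lambda$.

At a nearby ghost bifurcation we have, for one value of $\sigma$,
\[
 H_\sigma'=U(I)\,(I-I_*)^2\;,\qquad I_*<0\;,
\]
with $U$ bounded away from zero. The central orbit is isolated, since $a_1=U(0)I_*^2\ne0$. The colliding ghosts have the action difference $\Delta=H_\sigma(I_*)\sim U(0)I_*^3/3$. The remaining satellites are the zeros of $H_{-\sigma}'$. We first compare their action differences with $\Delta$ as $\lambda\to0$.
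\begin{itemize}
\item For $m=4$ there is one, with action difference $O(a_1^2)=O(I_*^4)$.
\item For $m=6$, put $I=I_*t$. Then $H_{-\sigma}/\Delta$ tends to $1+(t-1)^3+\kappa t^3$, where $\kappa=-4\sigma/(a_3(0)+2\sigma)\ne0,-1$. Its stationary points obey $(t-1)^2=-\kappa t^2$, and its stationary values are $1+\kappa t^2\ne1$. For $\kappa>0$ they have the modulus $\sqrt{1+4\kappa}/(1+\kappa)$, which exceeds one if $\kappa<2$.
\item For $m\ge8$, the zeros obey $U(I)(I-I_*)^2=2\sigma mI^{m/2-1}$, so that $I-I_*=O(|I_*|^{m/4-1/2})$. Since $3(m/4-1/2)>m/2$, their action differences are $\Delta-4\sigma I_*^{m/2}(1+o(1))$.
\end{itemize}
In no case does another action difference equal $\Delta$. All of them exceed $|\Delta|$ in modulus if
\begin{equation}\label{near}
 \sigma=(-1)^{m/2}\sign a_3(0)\quad\text{and either}\quad m\ge8\quad\text{or}\quad m=6,\ |a_3(0)|>4\;.
\end{equation}

Write the stationary phase series of the central orbit, and its Borel transform, as
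\[
 \rmi\,\rme^{\rmi S_0/\hbar-\rmi\pi\nu/2}\sum_{N\ge0}c_N(\rmi\hbar)^N\;,\qquad
 \mathcal B(\zeta)=\sum_{N\ge0}c_N\frac{\zeta^N}{N!}\;.
\]
Near $I=0$ we use $\zeta=\Phi-S_0$ as an integration variable in (\ref{Z2}). Let $\rho_r(\zeta)$ be the average of $g_r/\partial_I\Phi$ over $\varphi$ at fixed $\zeta$; it is analytic at $\zeta=0$. The endpoint contribution of $\int_0d\zeta\,\zeta^N\rme^{\rmi\zeta/\hbar}$ is $N!\,(\rmi\hbar)^{N+1}$, so
\begin{equation}\label{Bor}
 \mathcal B(\zeta)=\rho_0(\zeta)+\sum_{r\ge1}(-\rmi)^r\int_0^\zeta d\zeta'\,\frac{(\zeta-\zeta')^{r-1}}{(r-1)!}\,\rho_r(\zeta')\;.
\end{equation}
On a level curve, $(\partial_\varphi\Phi)^2=m^2(H_+-\zeta)(\zeta-H_-)$. Changing the variable from $\varphi$ to $I$ gives
\begin{equation}\label{abel}
 \rho_r(\zeta)=\pm\frac1\pi\int_{I_+(\zeta)}^{I_-(\zeta)}\frac{\hat g_r(I,\zeta)\,dI}{\sqrt{(H_+(I)-\zeta)(\zeta-H_-(I))}}\;.
\end{equation}
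Here $I_\pm(\zeta)$ is the root of $H_\pm=\zeta$ that vanishes at $\zeta=0$, and $\hat g_r$ is the part of $g_r$ symmetric in $u$ and $v$. It is a function of $I$ and $u+v=\zeta-h+a_0$. By (\ref{dom}) it is holomorphic and bounded by $\|g_r\|$ for $|I|<\varrho_1$, $|\zeta|<\varrho/2$.

For small $\lambda$ and $\zeta$, no branch point of the integrand reaches $|I|=\varrho_1$. Branch points collide only if $\zeta$ is zero or an action difference. Along any path from the origin that avoids these values, we can therefore continue $\rho_r$ by deforming the arc of integration. The result is bounded by $\|g_r\|$ times a factor independent of $r$. By (\ref{gev}), the series (\ref{Bor}) converges along such paths of length less than $1/R$. This suffices, since $\Delta\to0$ with $\lambda$.

Let $\zeta$ move from $0$ to $\Delta$ along the real axis, with small detours around any other action differences. Since $H_\sigma$ is monotonic on $[I_*,0]$, the endpoint $I_\sigma(\zeta)$ tends to $I_*$. The other endpoint stays away from $I_*$, because $H_{-\sigma}(I_*)\ne\Delta$. Outside a small disc around $I_*$ all branch points remain simple, so that part of (\ref{abel}) stays bounded.

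Inside the disc we put $H_\sigma-\Delta=X^3$ and $\zeta-\Delta=\tau^3$. The integrand becomes
\[
 G_r(X,\zeta)\,(\tau^3-X^3)^{-1/2}\,dX\;,
\]
with $G_r$ holomorphic and of size $O(\|g_r\|)$. We have $G_0(0,\Delta)\ne0$ because $g_0\ne0$. As $\tau\to0$ with bounded argument, we let the arc contract with the three branch points. In the variable $X/\tau$ it then consists of fixed curves that are continued outwards to the edge of the disc. Replacing $G_r$ by $G_r(0,\Delta)$ and extending these curves to infinity changes the integral by $O(\|g_r\|)$. Hence
\begin{equation}\label{sing}
 \rho_r=\omega\,G_r(0,\Delta)\,\tau^{-1/2}+O(\|g_r\|)\;,
\end{equation}
where $\omega$ is a sum of integrals of $(1-t^3)^{-1/2}dt$.

Exactly one of these integrals runs from a root of $1-t^3$ to infinity. It joins two distinct branch points of the associated elliptic curve, so it is a half-period that does not lie in the period lattice. Any others run from infinity to infinity and are periods. Therefore $\omega\ne0$, however the arc has been deformed.

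The singularity $\tau^{-1/2}=(\zeta-\Delta)^{-1/6}$ is integrable. By (\ref{gev}) and (\ref{sing}), the sum over $r\ge1$ in (\ref{Bor}) thus stays bounded, and $\rho_0$ dominates.

Under condition (\ref{near}), $\mathcal B$ is analytic in a disc of radius larger than $|\Delta|$, slit outwards from $\Delta$. For such a function, the behaviour $C(1-\zeta/\Delta)^{-1/6}$ at $\Delta$ implies that the Taylor coefficients are asymptotic to $CN^{-5/6}\Delta^{-N}/\Gamma(1/6)$ \cite{Fla90}. We have thus obtained:

\begin{theorem}\label{thBor}
Assume {\rm(A)} and {\rm(B)}, and let $A$ be independent of $\hbar$. Let $m=4$, $n=3$, or let $m\ge6$ be even and $n=4$. At every ghost bifurcation sufficiently close to $\lambda=0$, the Borel transform of the series of the central orbit continues along the path described above, and
\[
 \mathcal B(\zeta)=C\,(1-\zeta/\Delta)^{-1/6}+O(1)\quad\text{as }\zeta\to\Delta\;,\qquad C\ne0\;.
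\]
If {\rm(\ref{near})} holds, then in addition
\[
 c_N\sim\frac{C}{\Gamma(1/6)}\;\frac{\Gamma(N+1/6)}{\Delta^N}\qquad\text{as }N\to\infty\;.
\]
\end{theorem}

For an isolated satellite, $X^3$ is replaced by $X^2$, and the singularity is at most logarithmic. A logarithm corresponds to late terms of size $\Gamma(N)|\Delta|^{-N}$. The collision of ghosts thus enhances the late terms by a factor $N^{1/6}$. This is the counterpart of the factor $\hbar^{-1/6}$ by which a collision of two real orbits enhances the trace itself.

\section{Conclusion}

The single integral (\ref{K}) describes, to all orders in $\hbar$ and with uniform error bounds, every period-$m$-tupling with $m\ge4$ that has finitely many satellites and a nonzero lowest resonant term. This covers the scenario of \cite{Bar99a}, the cases $m\ge4$ of \cite{Sch98}, and their analogues in every higher codimension. The construction rests on the fact that the radial variable alone distinguishes the orbits, so that both phase and amplitude reduce to polynomials in it.

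The expectation of \cite{Bar99a} that ghost bifurcations accompany higher $m$-tuplings holds near all degenerate members of this class with even $m$, and fails generically for odd $m$. Near points of codimension two, the ghost bifurcations remain visible in the semiclassical limit through the divergence of the $\hbar$-expansion of a real orbit.

The results are local. They do not concern distant ghosts, and they give no numerical size for the neighbourhood in which they hold for a particular system. The case $b=0$ is not covered. There, different orbits can share the same value of $I$, and the normal form will need further angle-dependent terms.

\end{document}
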